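# The compatible partners of a transfer system for an arbitrary finite group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazur, Osorno, Roitzheim, Santhanam, Van Niel and Zapata Castro classified the transfer systems for $C_{p^rq^s}$ that form only the two trivial compatible pairs. We give the classification for every finite group. More generally, we parametrize all compatible partners of any transfer system by the independent sets of an explicit graph. We classify the systems with at most four partners. We also show that a system with $c$ conjugacy classes of components has at least $2^{c-1}$ partners, and that this bound is sharp for every $c$. Finally, we prove a conjecture of DeMark, Hill, Kamel, Niu, Stoeckl, Van Niel and Yan on compatibility with disklike transfer systems.

## 1. Introduction

Throughout, $G$ is a finite group with trivial subgroup $e$. An *edge* is a pair $(K,H)$ of subgroups with $K\le H$. It is *proper* if $K<H$, and its *restriction* to $L\le H$ is $(K\cap L,L)$.

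A *transfer system* is a set of edges that contains every identity edge $(H,H)$ and is closed under conjugation, restriction and composition. Transfer systems form a lattice $\operatorname{Tr}(G)$ under inclusion. The *components* of a transfer system are those of the undirected graph it defines on the set of all subgroups.

A pair $(T,U)$ of transfer systems is *compatible* if $T\subseteq U$ and, for all subgroups $B,C\le A$,

$$(B,A)\in T\ \text{ and }\ (B\cap C,B)\in U\quad\Longrightarrow\quad (C,A)\in U. \tag{1}$$

Such pairs index the norms and transfers of bi-incomplete Tambara functors [3, 4]. We call $U$ a *partner* of $T$, and write $\mathcal P(T)$ for the poset of partners.

The greatest partner is the complete transfer system. The least is the saturated hull $\operatorname{Hull}(T)$ [10, Section 3]. This is the smallest transfer system containing $T$ in which $(L,H)$ implies $(K,H)$ whenever $L\le K\le H$. The system $T$ is *lesser simply paired* (LSP) if it has no other partners, that is, if $|\mathcal P(T)|\le2$.

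### Previous results

Mazur et al. [10] proved that connected transfer systems are LSP for every $G$. Their main theorem treats $G=C_{p^rq^s}$. For these groups, a disconnected system is LSP if and only if it has two components and the component of $e$ is $\{e,C_p,\dots,C_{p^r}\}$ or $\{e,C_q,\dots,C_{q^s}\}$. Klanderman et al. [8] later tabulated the LSP systems of the non-abelian groups $D_p$, $D_{p^2}$, $\mathrm{Dic}_p$, $A_4$ and $F_5$. To my knowledge, no general classification was known.

Hill, Meng and Li [7] described and counted the compatible pairs for $C_{p^n}$. DeMark et al. [5] studied the problem with $U$ fixed, and showed that replacing $T$ by its hull preserves compatibility.

If $T$ is trivial, meaning that it has no proper edges, then $\mathcal P(T)=\operatorname{Tr}(G)$. Luo and Rognerud [9] proved that this lattice is semidistributive and trim. They also put the transfer systems on a finite lattice in bijection with the cliques of its "elevating graph". See also [1].

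### New results

Fix a transfer system $T$. Each component of $T$ has a least member (Lemma 2.1), and we call these least members the *open* subgroups. Let $N$ be the least member of the component of $G$. It is normal in $G$, and it is the smallest subgroup with $(N,G)\in T$.

**Theorem A.** *For every finite group $G$, the following are equivalent.*

1. *$T$ is lesser simply paired.*
2. *$N$ is trivial or has prime order.*
3. *$T$ contains an edge $(K,G)$ with $K$ trivial or of prime order.*
4. *$T$ is connected, or there is a normal subgroup $P$ of prime order such that the components of $T$ are $\{H:P\le H\}$ and $\{H:P\not\le H\}$.*

For $C_{p^rq^s}$, the choices $P=C_q$ and $P=C_p$ recover the main theorem of [10].

The next theorem finds all the partners of every $T$. Let $V$ be the set of conjugacy classes $[K,M]$ of proper edges $(K,M)$ with $M$ open. For edges, write

$$(K,M)\rightsquigarrow(C,A)\quad\text{if}\quad K\le C,\quad M\le A,\quad M\not\le C.$$

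For $\alpha,\beta\in V$, write $\alpha\rightsquigarrow\beta$ if this holds for some representatives. Let $\Gamma_T$ be the graph on $V$ in which distinct $\alpha,\beta$ are adjacent if $\alpha\rightsquigarrow\beta$ or $\beta\rightsquigarrow\alpha$. For $I\subseteq V$, let $\langle I\rangle$ be the smallest partner containing every edge of every class in $I$.

**Theorem B.**

1. *The map $I\mapsto\langle I\rangle$ is a bijection from the independent sets of $\Gamma_T$, including the empty set, onto $\mathcal P(T)$.*
2. *A longest chain in $\mathcal P(T)$ has exactly $|V|+1$ elements.*
3. *$\mathcal P(T)$ is a sublattice of $\operatorname{Tr}(G)$.*

The case of trivial $T$ is essentially due to Luo and Rognerud, and their elevating sets are the model for part 1. What is new is the theorem for arbitrary $T$. The relation $\rightsquigarrow$ is the failure of the lifting property, which was brought to transfer systems in [6].

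Call $N$ *homogeneous* if it is a $p$-group and any two of its subgroups of equal order are conjugate in $G$. Call $T$ *exceptional* if $N\cong C_p\times C_p$ is homogeneous and every subgroup of $N$ is open.

**Theorem C.**

1. *If $T$ has two components, then $\mathcal P(T)$ is isomorphic to the lattice of possibly empty sets of proper subgroups of $N$ that are closed under taking subgroups and $G$-conjugates. If moreover $N\cong C_{p^aq^b}$ with $p\ne q$ prime, then*
$$|\mathcal P(T)|=\binom{a+b+2}{a+1}-1.$$
2. *$T$ has exactly three partners if and only if it has two components and $N$ is homogeneous of order $p^2$ for some prime $p$.*
3. *$T$ has exactly four partners if and only if it is exceptional, or it has two components and $N$ is homogeneous of order $p^3$ for some prime $p$.*

For $C_{p^rq^s}$, it is shown in [10] that three or more components force at least three partners. The following is the sharp general form of that statement.

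**Theorem D.** *Let $c$ be the number of conjugacy classes of components of $T$. Let $\nu$ be the number of open subgroups $M\trianglelefteq G$ with $e<M<N$. Then*

$$|\mathcal P(T)|\ \ge\ 2^{c-1}+\nu .$$

*For every $c\ge1$ there is an example with exactly $2^{c-1}$ partners. For abelian $G$ and $c\ge2$ the bound is $2^{c-1}+c-2$, and it is attained for infinitely many $c$.*

The last result fixes $U$ instead. There is a largest transfer system $\mathrm M(U)$ such that $(\mathrm M(U),U)$ is compatible [3, Corollary 7.85]. A transfer system is *disklike* if it is generated by edges with target $G$. The following statement is Conjecture 1.4 of [5], with its notation written out.

**Theorem E.** *If $U$ is disklike, then $\mathrm M(U)$ consists exactly of the edges $(K,H)\in U$ such that, for every $J\le H$,*

$$(K\cap J,K)\in U\quad\Longrightarrow\quad (J,H)\in U. \tag{2}$$

## 2. Open subgroups and a criterion for compatibility

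Every transfer system $U$ is closed under intersection of edges:

$$(K,H),\,(K',H')\in U\quad\Longrightarrow\quad (K\cap K',H\cap H')\in U. \tag{3}$$

Indeed, this edge is the composite of the restrictions $(K\cap K',K\cap H')$ and $(K\cap H',H\cap H')$.

In particular, each subgroup $H$ has a smallest subgroup $H^\circ$ with $(H^\circ,H)\in T$. The operator $H\mapsto H^\circ$ is the characteristic function of Bao et al. [2]. We include proofs of its basic properties.

**Lemma 2.1.**

1. *The operator commutes with conjugation and preserves inclusions. If $(K,H)\in T$, then $K^\circ=H^\circ$.*
2. *The components of $T$ are the fibres of the operator, and $H^\circ$ is the least member of the component of $H$. Thus $M$ is open if and only if $M^\circ=M$.*
3. *If $M$ is open and $M\le H$, then $M\le H^\circ$.*
4. *Conjugates and joins of open subgroups are open. The least open subgroup is $e$, and the greatest is $N=G^\circ$. Also $H^\circ\trianglelefteq H$ for every $H$.*

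*Proof.* Equivariance is clear. If $L\le H$, restriction gives $(H^\circ\cap L,L)\in T$, so $L^\circ\le H^\circ$. If $(K,H)\in T$, composition gives $(K^\circ,H)\in T$, so $H^\circ\le K^\circ\le H^\circ$. This proves part 1.

The operator is therefore constant on components. Since $H$ is joined to $H^\circ$, part 2 follows.

For part 3, we have $M=M^\circ\le H^\circ$. If $H$ is generated by open subgroups, part 3 gives $H\le H^\circ$, so $H$ is open. The rest of part 4 follows from equivariance and part 3. ∎

**Example 2.2.** For $P\trianglelefteq G$, the edges $(K,H)$ with $H\cap P\le K$ form a transfer system $T_P$. Here $H^\circ=H\cap P$. Thus $N=P$, and the open subgroups are all the subgroups of $P$.

For an edge $b=(C,A)$, put $b^\circ=(C\cap A^\circ,A^\circ)$.

**Lemma 2.3.** *A transfer system $U$ is a partner of $T$ if and only if, for every edge $b$,*

$$b\in U\iff b^\circ\in U. \tag{4}$$

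*Proof.* The forward implication in (4) always holds, by restriction. For a partner, the backward implication is (1) with $B=A^\circ$.

Conversely, assume (4), and let $(B,A)\in T$. Then $A^\circ\le B$, so $(B,A)^\circ$ is an identity edge and $(B,A)\in U$. Hence $T\subseteq U$. Suppose also that $C\le A$ and $(B\cap C,B)\in U$. Restricting to $A^\circ$ gives $(C,A)^\circ\in U$, and so $(C,A)\in U$. ∎

Partners are closed under intersection by (4), so $\langle I\rangle$ is well defined.

Define the *trace* $\operatorname{tr}U\subseteq V$ of a partner to be the set of classes whose edges lie in $U$. Each $b^\circ$ is an identity edge or represents a class in $V$. Hence, for partners $U$ and $U'$,

$$U\subseteq U'\iff \operatorname{tr}U\subseteq\operatorname{tr}U',\qquad\text{and}\qquad U=\langle\operatorname{tr}U\rangle. \tag{5}$$

## 3. Proof of Theorem B

For $\alpha,\beta\in V$, write $\alpha\preceq\beta$ if there are representatives $(K,M)\in\alpha$ and $(C,A)\in\beta$ with $K\le C$ and $M\le A$. This is a partial order, with antisymmetry following by comparing orders of subgroups. Note that $\alpha\rightsquigarrow\alpha$, and that $\alpha\rightsquigarrow\beta$ implies $\alpha\preceq\beta$.

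For $\alpha\in V$, define two sets of edges.

- $U_\alpha$ consists of the edges $(C,A)$ such that $C\cap M=M$ for every $(K,M)\in\alpha$ with $K\le C$ and $M\le A$.
- $W_\alpha$ consists of the edges $(C,A)$ such that $C\cap M\in\{K,M\}$ for every $(K,M)\in\alpha$ with $K\le C$ and $M\le A$.

**Lemma 3.1.** *Both $U_\alpha$ and $W_\alpha$ are partners of $T$. Moreover,*

$$\operatorname{tr}U_\alpha=\{\beta\in V:\alpha\not\rightsquigarrow\beta\},\qquad \operatorname{tr}W_\alpha\supseteq\operatorname{tr}U_\alpha\cup\{\alpha\}.$$

*Proof.* Let $X$ be either set. It contains the identity edges and is closed under conjugation. In the following checks, $(K,M)$ is a member of $\alpha$.

*Restriction.* Let $(C,A)\in X$ and $L\le A$. If $K\le C\cap L$ and $M\le L$, then the condition on $(C,A)$ applies to $(K,M)$, and $(C\cap L)\cap M=C\cap M$. Thus $(C\cap L,L)\in X$.

*Composition.* Let $(C,B),(B,A)\in X$, and suppose $K\le C$ and $M\le A$. The condition on $(B,A)$ applies to $(K,M)$. If $B\cap M=M$, then the condition on $(C,B)$ also applies and gives the required value of $C\cap M$. Otherwise $X=W_\alpha$ and $B\cap M=K$, which forces $C\cap M=K$. Thus $(C,A)\in X$.

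*Condition (4).* Let $(C,A)^\circ\in X$, and suppose $K\le C$ and $M\le A$. Since $M$ is open, $M\le A^\circ$, and therefore $K\le C\cap A^\circ$. So the condition on $(C,A)^\circ$ applies, and $(C\cap A^\circ)\cap M=C\cap M$. Thus $(C,A)\in X$.

By Lemma 2.3, $X$ is a partner.

The formula for $\operatorname{tr}U_\alpha$ restates the definition, and clearly $U_\alpha\subseteq W_\alpha$. Finally, let $(C,A)\in\alpha$. The inclusions $K\le C$ and $M\le A$ then force $(K,M)=(C,A)$, by comparing orders. So $C\cap M=K$, and $(C,A)\in W_\alpha$. ∎

### Part 1: surjectivity

Let $U$ be a partner. By (5), there are sets $I\subseteq V$ with $\langle I\rangle=U$. Choose one of least weight $\sum_{[K,M]\in I}|M|$. We show that it is independent.

Suppose instead that distinct $\alpha,\beta\in I$ have representatives $(K,M)\rightsquigarrow(C,A)$. Put $D=C\cap M$, so that $K\le D<M$, and put

$$d=(K,D)^\circ=(K\cap D^\circ,D^\circ).$$

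Form $I'$ from $I$ by removing $\alpha$ and, if $d$ is proper, inserting its class. Since $|D^\circ|<|M|$, the set $I'$ has smaller weight.

The edge $d$ is a restriction of $(K,M)$, so $\langle I'\rangle\subseteq U$. Conversely, $\langle I'\rangle$ contains $(K,D)$ by (4). It also contains $(D,M)$, which is a restriction of $(C,A)$. It therefore contains their composite $(K,M)$. So $\langle I'\rangle=U$, contradicting the choice of $I$.

### Part 1: injectivity

Let $I$ and $J$ be independent sets with $\langle I\rangle=\langle J\rangle=U$. Let $a=(K,M)$ represent $\alpha\in I$. We claim that $a$ is a restriction of an edge whose class lies in $J$.

Since $a\in U\setminus U_\alpha$ and $U_\alpha$ is a partner, some $\beta\in J$ lies outside $\operatorname{tr}U_\alpha$. After conjugating, we obtain $b=(C,A)\in\beta$ with $a\rightsquigarrow b$.

Independence of $I$ and Lemma 3.1 give $I\subseteq\operatorname{tr}W_\alpha$. Hence $b\in U\subseteq W_\alpha$. As $M\not\le C$, we conclude that $C\cap M=K$. This proves the claim.

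By symmetry, $b$ is a restriction of an edge $a'$ whose class $\alpha'$ lies in $I$. The proper edge $a$ is then a restriction of $a'$, so $a\rightsquigarrow a'$. Independence gives $\alpha'=\alpha$. Thus $\alpha\preceq\beta\preceq\alpha$, and $\alpha=\beta\in J$. So $I\subseteq J$, and by symmetry $I=J$.

### Part 2

Let $D$ be an order ideal, that is, a downward closed subset, of $(V,\preceq)$. Then

$$\operatorname{tr}\Big(\bigcap_{\alpha\in V\setminus D}U_\alpha\Big)=D, \tag{6}$$

where the empty intersection is the complete system. Indeed, a class $\alpha\notin D$ is missing from $\operatorname{tr}U_\alpha$. If instead $\beta\in D$ and $\alpha\notin D$, then $\alpha\not\preceq\beta$, so $\beta\in\operatorname{tr}U_\alpha$.

Applying (6) to the initial segments of a linear extension of $\preceq$ gives a chain of $|V|+1$ partners. By (5), no chain is longer.

### Part 3

It remains to prove closure under joins. We use Dedekind's law: for subgroups $X,Y,Z$ with $Y\le Z$, one has $XY\cap Z=(X\cap Z)Y$.

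Let $U_1,U_2$ be partners. Their join $U$ in $\operatorname{Tr}(G)$ consists of the composites of edges of $U_1\cup U_2$, because a restriction of a composite is a composite of restrictions. We verify (4) for $U$.

Suppose $(C,A)^\circ\in U$. Choose a chain

$$C\cap A^\circ=K_0\le K_1\le\dots\le K_n=A^\circ$$

with $(K_{i-1},K_i)\in U_{j(i)}$, where $j(i)\in\{1,2\}$. The group $C$ normalizes $K_0$ and $K_n$. By (3), we may replace each $K_i$ by $\bigcap_{g\in C}gK_ig^{-1}$, and so assume that $C$ normalizes every $K_i$.

Each $CK_i$ is now a subgroup of $A$, and Dedekind's law gives $CK_i\cap A^\circ=K_i$. Restricting $(A^\circ,A)$ shows that $(K_i,CK_i)\in T$. We also have $K_i\cap CK_{i-1}=K_{i-1}$. So (1) gives $(CK_{i-1},CK_i)\in U_{j(i)}$.

Composing these edges gives $(C,CA^\circ)\in U$. Finally, $(CA^\circ,A)\in U_1$ by (4). Hence $(C,A)\in U$. ∎

**Example 3.2.** Let $G=S_3$ and let $T$ be trivial. Then $\Gamma_T$ has five vertices. Its non-adjacent pairs are

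$$\{[e,C_2],[e,C_3]\},\qquad\{[e,C_3],[C_3,G]\},\qquad\{[C_2,G],[C_3,G]\}.$$

There are $1+5+3=9$ independent sets, in agreement with the known number of $S_3$-transfer systems.

## 4. Transfer systems with few partners

### Proof of Theorem A

By Theorem B, $|\mathcal P(T)|\le2$ if and only if $|V|\le1$.

If $N=e$, then $V$ is empty. If $|N|$ is prime, the only open subgroups are $e$ and $N$, so $V=\{[e,N]\}$. In every other case there is a subgroup $K$ with $e<K<N$, and $[e,N]$ and $[K,N]$ are distinct elements of $V$. So statements 1 and 2 are equivalent.

Statements 2 and 3 are equivalent because $N$ is the smallest subgroup with $(N,G)\in T$.

If $N=e$, then $T$ is connected by Lemma 2.1. If $|N|$ is prime, then $H^\circ=N$ when $N\le H$, and $H^\circ=e$ otherwise. Thus statement 2 implies statement 4. The converse holds because $N$ is the least member of the component of $G$. ∎

By Example 2.2, every normal subgroup of prime order occurs as $N$. So $G$ has a disconnected LSP transfer system if and only if it has a normal subgroup of prime order.

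### Proof of Theorem C(1)

The open subgroups are $e$ and $N$. Thus $(V,\preceq)$ is the poset of $G$-conjugacy classes of proper subgroups of $N$. By (6), every order ideal is the trace of a partner.

Conversely, let $U$ be a partner, let $K\le C<N$, and suppose $(C,N)\in U$. Since $C^\circ=e$, condition (4) gives $(K,C)\in U$. Hence $(K,N)\in U$. So every trace is an order ideal, and (5) gives the stated isomorphism.

If $N\cong C_{p^aq^b}$, its subgroups are all normal in $G$ and form the grid $\{0,\dots,a\}\times\{0,\dots,b\}$. Order ideals of this grid correspond to lattice paths, and there are $\binom{a+b+2}{a+1}$ of them. Exactly one contains $N$. ∎

The remaining parts follow from a classification of the systems whose partners are totally ordered.

**Proposition 4.1.** *Let $T$ be disconnected. Then $\mathcal P(T)$ is a chain if and only if one of the following holds.*

- *(a) $T$ has two components and $N$ is homogeneous, of order $p^n$ say. In this case $T$ has $n+1$ partners.*
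- *(b) $T$ is exceptional. In this case $T$ has four partners.*

*Proof.* By Theorem B(2), $\mathcal P(T)$ is a chain exactly when it has $|V|+1$ elements. By Theorem B(1), this happens exactly when $\Gamma_T$ is complete.

In case (a), the conjugacy classes of proper subgroups of $N$ form a chain with $n$ elements, and Theorem C(1) applies.

In case (b), let $M$ and $M'$ be distinct subgroups of order $p$ in $N$. Then $V=\{[e,M],[e,N],[M,N]\}$, and

$$(e,M)\rightsquigarrow(e,N),\qquad(e,N)\rightsquigarrow(M,N),\qquad(e,M)\rightsquigarrow(M',N).$$

So $\Gamma_T$ is a triangle, which has four independent sets.

Conversely, suppose $\Gamma_T$ is complete. Then $\preceq$ is a total order. Looking at the vertices $[K,N]$, we see that the $G$-conjugacy classes of subgroups of $N$ form a chain. Subgroups of equal order are therefore conjugate, and $N$ is a $p$-group by Cauchy's theorem. So $N$ is homogeneous. If $T$ has two components, we are in case (a).

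Otherwise, let $M$ be any open subgroup with $e<M<N$. If there were a subgroup $K$ with $e<K<M$, then $[K,M]$ and $[e,N]$ would be incomparable. Thus every such $M$ has order $p$. Moreover, $M$ is not normal in $G$, since otherwise $[e,M]$ and $[M,N]$ would be non-adjacent.

The centre $Z(N)$ is normal in $G$ and contains a subgroup of order $p$. By homogeneity, it contains all conjugates of $M$. Two distinct conjugates therefore generate a subgroup isomorphic to $C_p\times C_p$, which is open by Lemma 2.1. Its order exceeds $p$, so it equals $N$. All subgroups of order $p$ in $N$ are conjugate to $M$, hence open. This is case (b). ∎

### Proof of Theorem C(2) and C(3)

Suppose $T$ has three or four partners. Then $T$ is disconnected and $|V|\in\{2,3\}$.

If $|V|=3$, the empty set and the singletons already give four independent sets, so $\Gamma_T$ is complete. If $|V|=2$, the proof of Theorem A shows that $V=\{[e,N],[K,N]\}$ for some $e<K<N$, and these two vertices are adjacent.

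In both cases $\mathcal P(T)$ is a chain. Both directions of both statements now follow from Proposition 4.1. ∎

## 5. Proof of Theorem D

For a finite poset $Q$, let $R(Q)=\{(x,y):x<y\}$, ordered coordinatewise. For lattices, this poset appears in [9]. Let $f(Q)$ be the number of order ideals of $R(Q)$, which is also its number of antichains. Call $Q$ *connected* if its comparability graph is connected.

**Lemma 5.1.** *If $Q$ is nonempty and connected, then $f(Q)\ge2^{|Q|-1}$.*

*Proof.* We induct on $|Q|$. The case $|Q|=1$ is clear. Otherwise, choose a minimal element $x$ and a maximal element $y$ with $x<y$.

Suppose first that $Q\setminus\{x\}$ is disconnected, with components $Q_1,\dots,Q_k$. Each $Q_i\cup\{x\}$ is connected and smaller than $Q$. If $(u,v)\in R(Q)$, then $v\ne x$. So $v$ lies in a unique $Q_i$, and $u\in Q_i\cup\{x\}$. Thus $R(Q)$ is the disjoint union of the sets $R(Q_i\cup\{x\})$. Pairs in different pieces are incomparable, because their second coordinates are. Hence

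$$f(Q)=\prod_i f(Q_i\cup\{x\})\ge\prod_i2^{|Q_i|}=2^{|Q|-1}.$$

The dual argument applies if $Q\setminus\{y\}$ is disconnected.

Now suppose both deletions are connected. Since $x$ is minimal, the pairs with first coordinate $x$ form an ideal of $R(Q)$, with complement $R(Q\setminus\{x\})$. Adjoining all these pairs to an ideal of $R(Q\setminus\{x\})$ gives an ideal of $R(Q)$ that contains $(x,y)$.

Since $y$ is maximal, $R(Q\setminus\{y\})$ is an ideal of $R(Q)$. Its own ideals are therefore ideals of $R(Q)$ that do not contain $(x,y)$. Consequently

$$f(Q)\ge f(Q\setminus\{x\})+f(Q\setminus\{y\})\ge2^{|Q|-1}.$$

This completes the induction. ∎

### The lower bound

Let $Q$ be the poset of conjugacy classes of open subgroups. It has $c$ elements by Lemma 2.1, and it is connected because it has a least element.

For each $(x,y)\in R(Q)$, choose subgroups $K\in x$ and $M\in y$ with $K<M$, and put $s(x,y)=[K,M]\in V$. The map $s$ is injective, and $s(r)\preceq s(r')$ implies $r\le r'$. Thus $s$ sends distinct antichains of $R(Q)$ to distinct antichains of $(V,\preceq)$. Antichains of $(V,\preceq)$ are independent in $\Gamma_T$, and Lemma 5.1 supplies at least $2^{c-1}$ of them.

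For each open $M\trianglelefteq G$ with $e<M<N$, the set $\{[e,M],[M,N]\}$ is independent and is not an antichain. This gives $\nu$ further independent sets. Theorem B now yields $|\mathcal P(T)|\ge2^{c-1}+\nu$.

### Sharpness

For $c=1$, take any connected system. For $c=n+1\ge2$, let

$$P=\mathbb F_p^{\,n},\qquad G=P\rtimes \mathrm{GL}_n(\mathbb F_p),\qquad T=T_P.$$

The open subgroups are the subspaces of $P$, and they form $n+1$ conjugacy classes. Taking dimensions identifies $V$ with $\{(i,j):0\le i<j\le n\}$.

We claim that $(i,j)\rightsquigarrow(i',j')$ if and only if $i\le i'$ and $j\le j'$. Necessity is clear. For sufficiency, take subspaces $C<A$ of dimensions $i'$ and $j'$. Choose $K\le C$ of dimension $i$, a vector $v\in A\setminus C$, and a $j$-dimensional subspace $M\le A$ containing $K$ and $v$. Then $(K,M)\rightsquigarrow(C,A)$.

The independent sets are therefore the sets $\{(i_1,j_1),\dots,(i_k,j_k)\}$ with

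$$i_1<\dots<i_k<j_k<\dots<j_1.$$

They correspond bijectively to the subsets of $\{0,\dots,n\}$ of even size. So $T$ has exactly $2^n=2^{c-1}$ partners.

If $G$ is abelian and $c\ge2$, then $\nu=c-2$. For the trivial transfer system on $C_p\times C_p$ we have $c=p+3$. Bao et al. [2] proved that $|\operatorname{Tr}(C_p\times C_p)|=2^{p+2}+p+1$, which equals $2^{c-1}+c-2$. ∎

The example with $n=2$ is exceptional. It has $p+3$ components and four partners, for every prime $p$. So it is necessary to count components up to conjugacy in Theorem D.

## 6. Proof of Theorem E

We use one result of Rubin [11, Proposition A.7]: in a disklike transfer system, every edge is a restriction of an edge of the system with target $G$.

Call an edge $(K,H)\in U$ *good* if (2) holds for all $J\le H$. A pair $(T,U)$ is compatible exactly when every edge of $T$ is good.

Identity edges and conjugates of good edges are good. Composites are good as well. Indeed, let $(K,B)$ and $(B,H)$ be good, and suppose $(K\cap J,K)\in U$. Goodness of the first edge gives $(B\cap J,B)\in U$, and goodness of the second gives $(J,H)\in U$.

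It follows that the edges all of whose restrictions are good form a transfer system, and that this system is $\mathrm M(U)$. It therefore suffices to prove that, when $U$ is disklike, every restriction of a good edge $(K,H)$ is good.

**Step 1: passing to the normal core.** Let $K_1,\dots,K_m$ be the $H$-conjugates of $K$, and put $S=\bigcap_iK_i$. Then $S\trianglelefteq H$, and $(S,H)\in U$ by (3).

Let $Y\le H$. If $(Y\cap K_i,H)\in U$, restriction gives $(Y\cap K_i,K_i)\in U$. Since $(K_i,H)$ is good, it follows that $(Y,H)\in U$. Removing the $K_i$ one at a time, we obtain, for every $Y\le H$,

$$(Y\cap S,H)\in U\quad\Longrightarrow\quad(Y,H)\in U. \tag{7}$$

**Step 2: restrictions are good.** Let $J\le L\le H$, and suppose $(K\cap J,K\cap L)\in U$. We must show that $(J,L)\in U$.

Restriction gives $(S\cap J,S\cap L)\in U$. Since $U$ is disklike, there is an edge $(X,G)\in U$ with $X\cap S\cap L=S\cap J$. Put

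$$E=S\cap\bigcap_{g\in J}gXg^{-1}.$$

Then $(E,H)\in U$ by (3). The group $J$ normalizes $S$, $L$ and $S\cap J$. Hence it normalizes $E$, and

$$E\cap L=\bigcap_{g\in J}g(X\cap S\cap L)g^{-1}=S\cap J.$$

Thus $JE$ is a subgroup of $H$, and Dedekind's law gives

$$JE\cap S=(J\cap S)E=E,\qquad JE\cap L=J(E\cap L)=J.$$

The first identity and (7) give $(JE,H)\in U$. By the second identity, the restriction of this edge to $L$ is $(J,L)$. Hence $(J,L)\in U$. ∎
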